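\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\M}{\mathbf{M}}
\newcommand{\IN}{\mathbb{N}}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Distance distortion by the maximum principle]{Distance distortion in Ricci flows with bounded scalar curvature by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bamler and Zhang that distances in a closed Ricci flow with bounded scalar curvature are $\frac12$-H\"older continuous in time.
Each of the two distance bounds comes from applying the scalar maximum principle to one explicit function.
The proof uses no heat kernel, no entropy and no integration over the manifold.
\end{abstract}

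\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the following estimate:

\begin{Theorem} \label{Thm:main}
Given $n \in \IN$ and $0 < A < \infty$, one can find $C = C(A,n) < \infty$ with the following property:

Suppose that $(\M^n, (g_t)_{t \in [0,1]})$ is a Ricci flow, $\partial_t g_t = -2 \Ric_{g_t}$, on a closed manifold and that $|R| \leq R_0$ everywhere, where $0 \leq R_0 \leq A$.
Then
\begin{multline} \label{eq:main}
 d_{t_1}(x,y) - C \sqrt{t_2 - t_1} \leq d_{t_2}(x,y) \\
 \leq \exp \big( C R_0^{1/2} \sqrt{t_2 - t_1} \big) \, d_{t_1}(x,y) + C \sqrt{t_2 - t_1}
\end{multline}
whenever $x, y \in \M$ and $0 \leq t_1 \leq t_2 \leq 1$.

If, moreover, one of the two distances is at most $D < \infty$, then
\[ | d_{t_1}(x,y) - d_{t_2}(x,y) | \leq C'(A,D,n) \sqrt{t_2 - t_1}. \]
\end{Theorem}

Bamler and Zhang \cite[Theorem 1.1]{BZ19} proved this under the additional hypothesis $\nu[g_0, 1+A^{-1}] \geq -A$ on Perelman's entropy.
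Huang \cite{Hua20} asked whether that hypothesis can be dropped.
Li, Qu, Song and Wu \cite[Theorem 1.1]{LQSW26} recently showed that it can, even for complete non-compact flows, which we do not treat.
So the statement above is known, and our contribution is the proof.

Like \cite{LQSW26}, we keep the plan of \cite{BZ19}.
One evolves a distance function by the heat equation, forwards in time for the lower bound and backwards for the upper bound.
One then needs to know how much its gradient grows and how far its values move.
The main difficulty is the backward direction, where the Bochner formula contains a Ricci term of unknown sign.
Both papers handle this term by proving
\begin{equation} \label{eq:Kato}
 \int_{t_1}^{t_2} \int_\M K(y,t;x,t_1) \, |{\Ric}|(y,t) \, dg_t(y) \, dt \leq C R_0^{1/2} \sqrt{t_2 - t_1},
\end{equation}
where $K$ is the heat kernel.
In \cite{BZ19} this rests on the two-sided Gaussian bounds of \cite{BZ17}, which in turn depend on an earlier distance estimate.
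In \cite{LQSW26} it is derived from the evolution of $K |\nabla \log K|^2$, an $L^1$-bound on $\Delta K$, a weighted $L^2$-bound on $\Ric$ and a dyadic summation.
In both papers two further steps remain: turning (\ref{eq:Kato}) into a gradient bound, and estimating how far the backward solution moves.

We replace this whole chain, including the last two steps, by one pointwise computation.
The identity $(\partial_t - \Delta) R = 2 |{\Ric}|^2$ makes $R$ a useful barrier for the forward heat operator, but not for the backward one.
To reverse the direction, we take a bounded concave function $\varphi$ of $R$ and solve the inhomogeneous equation $(\partial_t + \Delta) w = -\varphi$.
Then
\[ (\partial_t + \Delta)(2 \Delta w + \varphi) = (\partial_t - \Delta) \varphi + 4 \langle \Ric, \nabla^2 w \rangle, \]
so the term $|{\Ric}|^2$ becomes available to the backward operator.
If $v$ is the backward solution under study, we can then bound
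\[ |\nabla v|^{2p} + |\nabla w|^2 + \big( t(1-t) \big)^{2/3} (2 \Delta w + \varphi), \qquad p \sim R_0^{-1/2}, \]
by the maximum principle.
The first summand gives the exponential factor in (\ref{eq:main}) and the last one gives the additive error.
This is Proposition \ref{Prop:backward}, the new part of the paper.

Some ingredients are borrowed.
The cancellation in $2 \Delta w + \varphi$ is modeled on the one in Perelman's quantity $2 \Delta f - |\nabla f|^2 + R$ (cf.\ \cite[sec.\ 9]{Per02}), and Laplacian terms are absorbed by the Hessian in the manner of Li and Yau \cite{LY86}.
The forward estimate, Lemma \ref{Lem:forward}, is contained in \cite[Lemma 2.1]{LQSW26}, which adapts \cite[Lemma 3.1]{BZ17}.
We include a proof, which differs from theirs mainly in the choice of time weight.
No estimate from any of these papers is assumed.

Throughout, $\M$ is connected, which is no loss of generality, and numbered constants depend on $n$ alone.

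\section{Evolution identities}
Consider a Ricci flow $(\M^n, (g_t)_{t \in [0,1]})$ on a closed manifold and write
\[ \Box := \partial_t - \Delta, \qquad L := \partial_t + \Delta. \]
Norms and derivatives at time $t$ refer to $g_t$.
For smooth data and right-hand sides, linear equations for $\Box$ have smooth solutions forwards from time $0$, and linear equations for $L$ have smooth solutions backwards from time $1$.
We need the standard formulas
\begin{equation} \label{eq:standard}
 \Box R = 2 |{\Ric}|^2, \qquad \partial_t \Delta h = \Delta \partial_t h + 2 \langle \Ric, \nabla^2 h \rangle,
\end{equation}
where $h$ is any smooth function.
Combining $\partial_t |\nabla h|^2 = 2 \langle \nabla \partial_t h, \nabla h \rangle + 2 \Ric(\nabla h, \nabla h)$ with Bochner's formula also gives
\begin{align}
 \Box |\nabla h|^2 &= 2 \langle \nabla \Box h, \nabla h \rangle - 2 |\nabla^2 h|^2, \label{eq:Bochnerforward} \\
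 L |\nabla h|^2 &= 2 \langle \nabla L h, \nabla h \rangle + 2 |\nabla^2 h|^2 + 4 \Ric(\nabla h, \nabla h). \label{eq:Bochnerbackward}
\end{align}

In both time directions we will use the weight
\[ \eta(t) := \big( t(1-t) \big)^{2/3}. \]
It vanishes at $t = 0$ and $t = 1$, and on $(0,1)$ it satisfies
\begin{equation} \label{eq:eta}
 0 < \eta \leq 1, \qquad |\eta'| \leq \eta^{-1/2}, \qquad 1 \leq I := \int_0^1 \frac{dt}{\eta(t)} < \infty.
\end{equation}

\section{Forward heat equation}
We begin with the easier direction, in which $R$ itself serves as the barrier.

\begin{Lemma} \label{Lem:forward}
There is a constant $C_1 < \infty$ with the following property:

Let $(\M^n, (g_t)_{t \in [0,1]})$ be a closed Ricci flow with $|R| \leq 1$.
If $u \in C^\infty(\M \times [0,1])$ satisfies $\Box u = 0$ and $|\nabla u|(\cdot, 0) \leq 1$, then
\[ |\nabla u|(\cdot, 1) \leq 1 \qquad \text{and} \qquad |u(\cdot, 1) - u(\cdot, 0)| \leq C_1. \]
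\end{Lemma}

\begin{proof}
The gradient bound follows from (\ref{eq:Bochnerforward}) and the maximum principle.
Next, let
\[ F := |\nabla u|^2 + \eta \Delta u - R. \]
By (\ref{eq:standard}), (\ref{eq:Bochnerforward}) and (\ref{eq:eta}) we have, for $0 < t < 1$,
\begin{align*}
 \Box F &= -2 |\nabla^2 u|^2 + 2 \eta \langle \Ric, \nabla^2 u \rangle - 2 |{\Ric}|^2 + \eta' \Delta u \\
 &\leq - |\nabla^2 u|^2 + \sqrt{n/\eta} \, |\nabla^2 u| \leq \frac{n}{4 \eta}.
\end{align*}
Since $F$ is continuous on $\M \times [0,1]$ and $F(\cdot, 0) \leq 2$, the maximum principle gives $F \leq 2 + nI/4$.
Hence
\[ \eta \, \partial_t u = \eta \Delta u \leq F + R \leq 3 + nI/4. \]
Dividing by $\eta$ and integrating in time yields $u(\cdot, 1) - u(\cdot, 0) \leq (3 + nI/4) I$.
The same argument applies to $-u$.
\end{proof}

\section{Backward heat equation}
We now prove the counterpart of Lemma \ref{Lem:forward} for the operator $L$.

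\begin{Proposition} \label{Prop:backward}
There are constants $0 < \rho_0 \leq 1$ and $C_2 < \infty$ with the following property:

Let $(\M^n, (g_t)_{t \in [0,1]})$ be a closed Ricci flow with $|R| \leq \rho$, where $0 < \rho \leq \rho_0$.
If $v \in C^\infty(\M \times [0,1])$ satisfies $L v = 0$ and $|\nabla v|(\cdot, 1) \leq 1$, then
\[ |\nabla v|(\cdot, 0) \leq e^{C_2 \sqrt{\rho}} \qquad \text{and} \qquad |v(\cdot, 0) - v(\cdot, 1)| \leq C_2. \]
\end{Proposition}

\begin{proof}
Put
\[ B(t) := 3 \exp \Big( 11 n^2 \int_t^1 \frac{ds}{\eta(s)} \Big), \qquad \delta := \frac{1}{B(0)}, \qquad \rho_0 := \frac{\delta^2}{4}, \qquad p := \frac{\delta}{\sqrt{\rho}}. \]
Then $\delta$ depends only on $n$, and we have $\delta \leq \frac{1}{64 n}$ and $p \geq 2$.

The function
\[ \varphi := \log \frac{R + 3\rho}{2\rho} \]
takes values in $[0,1]$, and by (\ref{eq:standard})
\begin{equation} \label{eq:phi}
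 \Box \varphi = |\nabla \varphi|^2 + \frac{2 |{\Ric}|^2}{R + 3\rho} \geq |\nabla \varphi|^2 + \frac{|{\Ric}|^2}{2\rho}.
\end{equation}
Let $w$ be the solution of
\[ L w = -\varphi, \qquad w(\cdot, 1) = v(\cdot, 1), \]
and define
\[ E := |\nabla v|^{2p} + |\nabla w|^2, \qquad H := 2 \Delta w + \varphi, \qquad G := E + \eta H. \]
The function $G$ is continuous on $\M \times [0,1]$ and, as $p \geq 2$, it is $C^2$ on $\M \times (0,1)$.
We claim that
\begin{equation} \label{eq:claim}
 G \leq \delta^{-1} \qquad \text{on} \qquad \M \times [0,1].
\end{equation}

To prove this, we compute $LG$ for $0 < t < 1$.
Write $N := |\nabla^2 w|$.
The convexity of $q \mapsto q^p$ and (\ref{eq:Bochnerbackward}) give $L |\nabla v|^{2p} \geq -4p |{\Ric}| \, |\nabla v|^{2p}$.
Applying (\ref{eq:Bochnerbackward}) to $w$ as well, we get
\[ L E \geq 2 N^2 - 4 p E |{\Ric}| - 2 \sqrt{E} \, |\nabla \varphi|. \]
By (\ref{eq:standard}) and (\ref{eq:phi}),
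\begin{align*}
 L H &= -2 \Delta \varphi + 4 \langle \Ric, \nabla^2 w \rangle + L \varphi = \Box \varphi + 4 \langle \Ric, \nabla^2 w \rangle \\
 &\geq |\nabla \varphi|^2 + \frac{|{\Ric}|^2}{2\rho} - 4 N |{\Ric}|.
\end{align*}
We combine these inequalities and complete the squares in $|\nabla \varphi|$ and $|{\Ric}|$.
Since $p \geq 1$ and $\rho p^2 = \delta^2$, this gives
\begin{align}
 L G &\geq 2 N^2 - |\eta' H| + \Big( \eta |\nabla \varphi|^2 - 2 \sqrt{E} \, |\nabla \varphi| \Big) \notag \\
 &\qquad\qquad + \Big( \frac{\eta}{2\rho} |{\Ric}|^2 - 4 p (E + \eta N) |{\Ric}| \Big) \notag \\
 &\geq 2 N^2 - \frac{|H|}{\sqrt{\eta}} - \frac{E}{\eta} - \frac{8 \delta^2 (E + \eta N)^2}{\eta}. \label{eq:LG}
\end{align}

Consider a point at which $1 \leq G \leq \delta^{-1}$.
There we have
\[ |H| \leq 2 n N + 1 \qquad \text{and} \qquad E + \eta N = G - \eta H + \eta N \leq 2 G + 3 n \eta N. \]
So, using $\eta \leq 1$ and $\delta \leq \frac{1}{64n}$, the negative terms in (\ref{eq:LG}) are bounded by
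\begin{align*}
 \frac{|H|}{\sqrt{\eta}} + \frac{E}{\eta} &\leq \frac{5 n N}{\sqrt{\eta}} + \frac{3 G}{\eta}, \\
 \frac{8 \delta^2 (E + \eta N)^2}{\eta} &\leq \frac{64 \delta^2 G^2}{\eta} + 144 n^2 \delta^2 N^2 \leq \frac{G}{\eta} + N^2.
\end{align*}
At every such point we therefore have
\begin{equation} \label{eq:LGfinal}
 L G \geq N^2 - \frac{5 n N}{\sqrt{\eta}} - \frac{4 G}{\eta} \geq - \frac{25 n^2}{4 \eta} - \frac{4 G}{\eta} > - \frac{11 n^2}{\eta} G.
\end{equation}

At time $1$ we have $G \leq 2 < B(1)$.
Suppose that $G < B$ fails somewhere on $\M \times (0,1]$.
Let $t_0 \in (0,1)$ be the largest time at which it fails, and let $x_0$ be a maximum point of $G(\cdot, t_0)$.
At $(x_0, t_0)$ we then have $G = B \in [1, \delta^{-1}]$, $\Delta G \leq 0$ and $\partial_t G \leq B'$.
So $L G \leq B' = -11 n^2 G / \eta$ at this point, which contradicts (\ref{eq:LGfinal}).
Hence $G < B \leq \delta^{-1}$ for $t > 0$, and (\ref{eq:claim}) follows by continuity.

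Both assertions can now be read off from (\ref{eq:claim}).
At time $0$ the weight vanishes, so $|\nabla v|^{2p} \leq G \leq \delta^{-1}$.
In other words,
\[ |\nabla v|(\cdot, 0) \leq \exp \Big( \frac{\log(1/\delta)}{2\delta} \sqrt{\rho} \Big). \]
For $0 < t < 1$ we have $\eta H \leq G \leq \delta^{-1}$, and thus
\[ -2 \partial_t w = H + \varphi \leq \frac{1}{\delta \eta} + 1. \]
Moreover $v \leq w$ by the maximum principle, because $\varphi \geq 0$.
Integrating in time, we conclude that
\[ v(\cdot, 0) \leq w(\cdot, 0) \leq v(\cdot, 1) + \tfrac12 \big( \delta^{-1} I + 1 \big). \]
Since $-v$ also satisfies the hypotheses, the same bound holds for $-v$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}
We first compare the two ends of a flow whose scalar curvature is small.

\begin{Lemma} \label{Lem:unit}
Let $(\M^n, (g_t)_{t \in [0,1]})$ be a closed Ricci flow with $|R| \leq \rho$, where $0 < \rho \leq \rho_0$.
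Then for all $x, y \in \M$
\[ d_0(x,y) - 2 C_1 \leq d_1(x,y) \leq e^{C_2 \sqrt{\rho}} \, d_0(x,y) + 2 C_2. \]
\end{Lemma}

\begin{proof}
Recall that
\begin{equation} \label{eq:dual}
 d_t(x,y) = \sup \big\{ f(y) - f(x) \;:\; f \in C^\infty(\M), \ |\nabla f|_{g_t} \leq 1 \big\}.
\end{equation}
Indeed, mollifying $d_t(x, \cdot)$ gives smooth functions that are $\varepsilon$-close to it and have gradient at most $1 + \varepsilon$, and these can be divided by $1 + \varepsilon$.

Given a smooth $f$ with $|\nabla f|_{g_0} \leq 1$, solve $\Box u = 0$ with $u(\cdot, 0) = f$.
By Lemma \ref{Lem:forward},
\[ f(y) - f(x) \leq u(y,1) - u(x,1) + 2 C_1 \leq d_1(x,y) + 2 C_1. \]
Given a smooth $f$ with $|\nabla f|_{g_1} \leq 1$, solve $L v = 0$ with $v(\cdot, 1) = f$.
By Proposition \ref{Prop:backward},
\[ f(y) - f(x) \leq v(y,0) - v(x,0) + 2 C_2 \leq e^{C_2 \sqrt{\rho}} \, d_0(x,y) + 2 C_2. \]
In each case, take the supremum over $f$ and use (\ref{eq:dual}).
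\end{proof}

The general case reduces to this one by subdividing the time interval and rescaling.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
We may assume that $\tau := t_2 - t_1 > 0$.
We may also assume that $R_0 > 0$, since the case $R_0 = 0$ follows by letting $R_0 \searrow 0$.
Set
\[ m := \lceil A / \rho_0 \rceil, \qquad \sigma := \tau / m, \qquad s_k := t_1 + k \sigma. \]
For $k = 0, \ldots, m-1$, the rescaled flow $(\sigma^{-1} g_{s_k + \sigma t})_{t \in [0,1]}$ has scalar curvature bounded in absolute value by $\rho := R_0 \sigma \leq \rho_0$.
Lemma \ref{Lem:unit} thus gives
\[ d_{s_k}(x,y) - 2 C_1 \sqrt{\sigma} \leq d_{s_{k+1}}(x,y) \leq e^{C_2 \sqrt{R_0 \sigma}} \, d_{s_k}(x,y) + 2 C_2 \sqrt{\sigma}. \]
Chaining these $m$ estimates and using $m \sqrt{\sigma} = \sqrt{m \tau}$, we obtain
\[ d_{t_1}(x,y) - 2 C_1 \sqrt{m \tau} \leq d_{t_2}(x,y) \leq e^{C_2 \sqrt{m R_0 \tau}} \big( d_{t_1}(x,y) + 2 C_2 \sqrt{m \tau} \big). \]
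As $R_0 \tau \leq A$, this proves (\ref{eq:main}) with $C := 2 \sqrt{m} \max \{ C_1, C_2 e^{C_2 \sqrt{mA}} \}$.

Finally, suppose that one of the two distances is at most $D$.
Then $d_{t_1}(x,y) \leq D + C$ by the lower bound in (\ref{eq:main}).
By convexity, $e^{C \sqrt{A \tau}} - 1 \leq e^{C \sqrt{A}} \sqrt{\tau}$ for $\tau \leq 1$.
So (\ref{eq:main}) implies
\[ - C \sqrt{\tau} \leq d_{t_2}(x,y) - d_{t_1}(x,y) \leq \big( e^{C \sqrt{A}} (D + C) + C \big) \sqrt{\tau}, \]
which is the last assertion of the theorem.
\end{proof}

\end{document}
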